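\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KU}{\mathbf{KU}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cE}{\mathrm{cell}}
\newcommand{\cmpl}{\text{-}\mathrm{cmpl}}
\newcommand{\xr}{\xrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
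\newtheorem*{introcor}{Corollary \ref{cor:main}}
\newtheorem*{intropic}{Theorem \ref{thm:pic}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The projective plane and the homotopy limit problem]{The projective plane and the homotopy limit problem for Hermitian $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Heard's theorem that, over a quasi-compact and quasi-separated scheme, $\eta$-complete modules over Hermitian $K$-theory are equivalent to modules over algebraic $K$-theory with a semilinear $C_2$-action. The proof rests on the fact that duality exchanges $\cO(1)$ and $\cO(-1)$ on the projective plane, and uses neither comonadic descent nor the hyperbolic map. We also recover his computation of the cellular Picard group without the Picard spectral sequence.
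\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f\colon\KQ\to\KGL$ be the forgetful map from Hermitian to algebraic $K$-theory in the stable motivic category $\SH(S)$ of a scheme $S$. Duality of vector bundles gives an action of $C_2$ on $\KGL$, just as complex conjugation does on $\KU$. In topology the action recovers both $\KO$ and its category of modules. Motivically, extension of scalars along $f$ kills every module on which the Hopf map $\eta$ is invertible, so one can only hope to recover $\eta$-completions. R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO} proved that $\KQ^\wedge_\eta\simeq\KGL^{hC_2}$ over fields of characteristic not $2$ and finite virtual $2$-cohomological dimension. Heard \cite[Thm.~3.10, Cor.~3.11]{Heard} then obtained the following results, and our aim is to give a simpler proof of them.

\begin{intromain}
For every quasi-compact and quasi-separated scheme $S$, extension of scalars is a symmetric monoidal equivalence
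\[
\Mod(\KQ)_{\eta\cmpl}\xr{\ \sim\ }\Mod(\KGL)^{hC_2},
\]
with inverse $N\mapsto N^{hC_2}$.
\end{intromain}

\begin{introcor}
The map $f$ induces an equivalence $\KQ^\wedge_\eta\simeq\KGL^{hC_2}$.
\end{introcor}

Both Heard's proof and ours start from the Wood sequence, which says that $\KGL\simeq\KQ/\eta$ and makes no reference to the action. His proof continues in two steps, and we replace each of them.

The first step is the equivalence $\gamma\colon\KGL\otimes_\KQ\KGL\to\KGL\times\KGL$. Heard takes it from \cite[Prop.~4.3.2]{BHKMS}, which adapts an argument of Rognes \cite{Rognes}. That argument needs the description of the boundary map in the Wood sequence by the hyperbolic map, and relations among the hyperbolic, forgetful, Bott and duality maps. We use none of these. The line bundles $\cO(1)$ and $\cO(-1)$ are dual to each other and are part of a basis of the $K$-theory of $\PP^2$. This gives $\gamma$ a section, and a square matrix with a right inverse is invertible.

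The second step is comonadic descent. Heard applies the Barr--Beck--Lurie theorem, through an extension of \cite[Thm.~2.30]{MNN}, to write the $\KGL$-complete modules as the totalization of a cosimplicial $\infty$-category. He then identifies that diagram with the one computing homotopy fixed points, and $\KGL$-completion with $\eta$-completion. We instead check that a single map, the counit of the evident adjunction, is an equivalence. The unit is then dealt with by a triangle identity.

Several of the ideas have earlier sources. Computing fixed points by tensoring up to a coinduced object is the classical method of Galois descent; for ring spectra see \cite{Rognes,Meier}. Descent theorems for faithful Galois extensions, such as \cite[Thm.~3.3.1]{MS} and \cite[Prop.~3.11]{BCSY}, include the analog of Corollary~\ref{cor:main} among their hypotheses. The closest precedent for our use of $\PP^2$ is the proof of Wood's theorem recalled in \cite[Sec.~9]{MNN}. It uses that $\KU\otimes\Sigma^{-2}\C\PP^2$ is coinduced, and runs in the opposite direction, starting from $\KO\simeq\KU^{hC_2}$. The symmetry between $\cO(i)$ and $\cO(-i)$ also underlies Walter's work on Grothendieck--Witt groups of projective bundles \cite{Walter}. For the corollary alone, see also \cite[Lem.~3.24]{BH} and the Tate square relating Grothendieck--Witt theory to $L$-theory in \cite{BKSO}; we use neither.

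Heard's second result also has an elementary proof.

\begin{intropic}
Over $\Spec(\C)$, every invertible cellular $\KQ^\wedge_2$-module is a bigraded suspension of the unit, and $\pic_\cE(\KQ^\wedge_2)\cong\Z\oplus\Z/4$.
\end{intropic}

As in \cite{Heard}, we take the coefficient rings from Isaksen and Shkembi \cite{IS}. Heard then compares differentials in the descent spectral sequence of a Picard spectrum, following \cite{MS}. We lift a generator of $M/\eta$ to $M$ using two long exact sequences.

\subsection*{Conventions}
We work with $\infty$-categories as in \cite{HA}, and commutative means $\mathbb{E}_\infty$. The base $S$ is always quasi-compact and quasi-separated. We write $M/x$ for the cofiber of multiplication by $x$ on $M$.

\section{Background}
This section fixes notation and states the results that we quote in the proof of Theorem~\ref{thm:main}.

\subsection{Motivic spectra and completion}
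Let $\A$ be a commutative algebra in $\SH(S)$, and let $\eta\colon S^{1,1}\to S^{0,0}$ be the Hopf map.

\begin{defn}
An $\A$-module $M$ is \emph{$\eta$-complete} if $M\to M^\wedge_\eta=\varprojlim M/\eta^k$ is an equivalence. We write $\Mod(\A)_{\eta\cmpl}$ for the full subcategory of such modules.
\end{defn}

The condition depends only on the underlying motivic spectrum. It holds if $\eta$ acts as zero on $M$, and it is preserved by limits. Completion is the Bousfield localization that inverts the maps $g$ for which $g/\eta$ is an equivalence. Consequently $\Mod(\A)_{\eta\cmpl}$ is symmetric monoidal, and its inclusion into $\Mod(\A)$ is lax symmetric monoidal \cite[Prop.~2.2.1.9]{HA}. The structure maps of the inclusion are the completion maps
\begin{equation}\label{eq:lax}
\A\to\A^\wedge_\eta,\qquad M\otimes_\A M'\to(M\otimes_\A M')^\wedge_\eta .
\end{equation}

\subsection{The spectra $\KGL$ and $\KQ$}
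The map $f\colon\KQ\to\KGL$ is a map of commutative algebras, compatible with base change, and $C_2$ acts on $\KGL$ as a commutative $\KQ$-algebra. We use the constructions of \cite[Sec.~3.2]{BH} when $2$ is invertible on $S$, and those of \cite[Sec.~8]{CHN} in general. The Bott element $\beta\in\pi_{2,1}\KGL$ is a unit.

A vector bundle $V$ on a smooth $S$-scheme $X$ has a class $[V]\colon\Sigma^\infty_+X\to\KGL$. The generator $\psi$ of $C_2$ acts by duality, so that $\psi\circ[V]\simeq[V^\vee]$. Put $P=\Sigma^\infty_+\PP^2_S$ and $\ell_i=[\cO(i)]\colon P\to\KGL$. Then
\begin{equation}\label{eq:dual}
\psi\circ\ell_1\simeq\ell_{-1},
\end{equation}
and this is the only computation with the action that we need. Let $\bar\ell_i\colon P\otimes\KGL\to\KGL$ be the $\KGL$-linear extension of $\ell_i$.

\begin{thm}[Projective bundle formula]\label{thm:pbf}
The map $(\bar\ell_{-1},\bar\ell_0,\bar\ell_1)\colon P\otimes\KGL\to\KGL^{\oplus3}$ is an equivalence.
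\end{thm}

This is the homological form of Quillen's theorem \cite[\S8, Thm.~2.1]{Quillen}. Indeed, after twisting by $\cO(1)$, that theorem says that $\cO(-1),\cO,\cO(1)$ give an isomorphism $K_*(X)^{\oplus 3}\cong K_*(X\times\PP^2)$. Over $\Spec(\Z)$, the corresponding map $\KGL^{\oplus3}\to\underline{\Hom}(P,\KGL)$ is therefore an equivalence. Since $P$ is built from three spheres it is dualizable, so we may take $\KGL$-linear duals and then pull back to $S$.

\begin{thm}[Wood sequence]\label{thm:wood}
There is a cofiber sequence of $\KQ$-modules
\[
\Sigma^{1,1}\KQ\xr{\ \eta\ }\KQ\xr{\ f\ }\KGL .
\]
\end{thm}

This is due to R\"ondigs and {\O}stv{\ae}r \cite[Thm.~3.4]{RO} over $\Z[1/2]$. For arbitrary $S$ see \cite[Cor.~8.1.7, Rem.~8.1.8]{CHN} and \cite[Thm.~2.1]{KR}. It shows that $\KGL$ is a dualizable $\KQ$-module, and that
\begin{equation}\label{eq:modeta}
\KGL\otimes_\KQ M\simeq M/\eta
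\end{equation}
naturally in $M$. It also shows that $\eta$ vanishes in $\pi_{1,1}\KGL$, and hence acts as zero on every $\KGL$-module.

\section{Descent}
We first give a criterion for the homotopy fixed point functor to be fully faithful, and then verify it for $f$ by means of the projective plane.

\subsection{The descent adjunction}
Let $\A\to\B$ be a map of commutative algebras in $\SH(S)$, and let $C_2=\{1,\psi\}$ act on $\B$ as a commutative $\A$-algebra. Extension of scalars is equivariant for the trivial action on $\Mod(\A)$, so its adjunction with restriction of scalars passes to homotopy fixed points. This gives the second of the two adjunctions
\[
\Mod(\A)\rightleftarrows\Fun(BC_2,\Mod(\A))\rightleftarrows\Mod(\B)^{hC_2};
\]
the first consists of the trivial action functor and $(-)^{hC_2}$. We denote the composite adjunction by $L\dashv R$. Thus $LM=\B\otimes_\A M$ and $RN=N^{hC_2}$, and $L$ is symmetric monoidal.

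For $N\in\Mod(\B)^{hC_2}$, let $\sigma$ be the involution of the underlying $\A$-module. The multiplication $\mu\colon\B\otimes_\A N\to N$ is the counit of the second adjunction. In particular it is equivariant:
\begin{equation}\label{eq:semilinear}
\sigma\circ\mu\simeq\mu\circ(\psi\otimes\sigma).
\end{equation}

\begin{defn}
The map $\A\to\B$ is \emph{unramified} if
\[
\gamma\colon\B\otimes_\A\B\to\B\times\B,\qquad b\otimes b'\mapsto(bb',\psi(b)b'),
\]
is an equivalence. We regard $\gamma$ as a $\B$-module map by means of the right-hand tensor factor.
\end{defn}

\begin{prop}\label{prop:counit}
If $\A\to\B$ is unramified and $\B$ is a dualizable $\A$-module, then the counit $LRN\to N$ is an equivalence for every $N\in\Mod(\B)^{hC_2}$.
\end{prop}

\begin{proof}
It suffices to check this on underlying $\A$-modules. Let $C_2$ act on $\B\otimes_\A N$ through $N$ alone. The map of $\A$-modules $\mu$ is adjoint to an equivariant map to the coinduced object,
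\[
\tilde\mu=(\mu,\ \mu\circ(1\otimes\sigma))\colon\B\otimes_\A N\to N\times N .
\]
By \eqref{eq:semilinear}, its second component is $\sigma\circ\mu\circ(\psi\otimes1)$. So the underlying map of $\tilde\mu$ is $(1\times\sigma)\circ(\gamma\otimes_\B N)$, which is an equivalence. The counit is the restriction of $\mu$ along $N^{hC_2}\to N$, and therefore factors as
\[
\B\otimes_\A N^{hC_2}\longrightarrow(\B\otimes_\A N)^{hC_2}\xr{\ \tilde\mu^{hC_2}\ }(N\times N)^{hC_2}\simeq N .
\]
The first map is also an equivalence, because tensoring with a dualizable module preserves limits.
\end{proof}

\subsection{The case of Hermitian $K$-theory}
We now take $\A\to\B$ to be $f\colon\KQ\to\KGL$.

\begin{lem}\label{lem:unramified}
The map $f$ is unramified.
\end{lem}

\begin{proof}
By \eqref{eq:dual}, the composite
\[
P\otimes\KGL\xr{\ \ell_1\otimes1\ }\KGL\otimes\KGL\longrightarrow\KGL\otimes_\KQ\KGL\xr{\ \gamma\ }\KGL\times\KGL
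\]
is $(\bar\ell_1,\bar\ell_{-1})$. This has a $\KGL$-linear section by Theorem~\ref{thm:pbf}, and hence so does $\gamma$. On the other hand, extending scalars in the Wood sequence and using Bott periodicity gives equivalences of $\KGL$-modules
\[
\KGL\otimes_\KQ\KGL\simeq\KGL/\eta\simeq\KGL\oplus\Sigma^{2,1}\KGL\simeq\KGL^{\oplus2}.
\]
Thus $\gamma$ is given by a $2\times2$ matrix over the commutative ring $\pi_{0,0}\KGL$, and this matrix has a right inverse. Its determinant is then a unit, so $\gamma$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:main}
The functor $L$ restricts to a symmetric monoidal equivalence
\[
\Mod(\KQ)_{\eta\cmpl}\xr{\ \sim\ }\Mod(\KGL)^{hC_2},
\]
with inverse $R=(-)^{hC_2}$.
\end{thm}

\begin{proof}
The counit is an equivalence by Proposition~\ref{prop:counit} and Lemma~\ref{lem:unramified}. The functor $R$ takes values in $\eta$-complete modules, since $N^{hC_2}$ is a limit of modules on which $\eta$ acts as zero.

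Let $u\colon M\to RLM$ be the unit. By the triangle identity $Lu$ is an equivalence, which by \eqref{eq:modeta} means that $u/\eta$ is one. As its target is $\eta$-complete, $u$ is the $\eta$-completion of $M$. In particular, $u$ is an equivalence when $M$ is $\eta$-complete. So $L$ and $R$ restrict to inverse equivalences.

Finally, $L$ is symmetric monoidal, and it inverts the maps \eqref{eq:lax} by \eqref{eq:modeta}. Its restriction to $\eta$-complete modules is therefore symmetric monoidal.
\end{proof}

\begin{cor}\label{cor:main}
For every $\KQ$-module $M$ there is a natural equivalence $M^\wedge_\eta\simeq(\KGL\otimes_\KQ M)^{hC_2}$. In particular, $f$ induces an equivalence $\KQ^\wedge_\eta\simeq\KGL^{hC_2}$ in $\SH(S)$.
\end{cor}

\begin{proof}
This is the description of the unit obtained above.
\end{proof}

\begin{rem}
The Wood sequence by itself does not imply the theorem. It remains true if we give $\KGL$ the trivial action, but then, for nonempty $S$, the coinduced module $\KGL\times\KGL$ is not in the image of $L$. The relation \eqref{eq:dual} supplies the missing information.
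\end{rem}

\section{The cellular Picard group}
In this section $S=\Spec(\C)$, and we write $\A=\KQ^\wedge_2$ and $\B=\KGL^\wedge_2$. Tensor products are not $2$-completed. Completing the Wood sequence gives $\B\simeq\A/\eta$ as $\A$-modules, so that $\B\otimes_\A M\simeq M/\eta$.

\subsection{Cellular modules and their Picard groups}
We quote the same computations as \cite{Heard}. There is an equivalence $\A\simeq\B^{hC_2}$ \cite{HKO}, so $\A$ is $\eta$-complete. By \cite[Sec.~4]{IS},
\begin{equation}\label{eq:coeff}
\pi_{*,*}\B=\Z_2[\tau,\beta^{\pm1}],\qquad
\pi_{*,*}\A=\frac{\Z_2[\tau,h_1,a,b^{\pm1}]}{(2h_1,\ \tau h_1^3,\ h_1a,\ a^2-4b)},
\end{equation}
where $\tau,h_1,a,b$ have bidegrees $(0,-1),(1,1),(4,2),(8,4)$ and $f(\tau)=\tau$. In particular $2\pi_{1,1}\A=0$, and so $2\eta=0$ in $\pi_{*,*}\A$.

A module is \emph{cellular} if it lies in the localizing subcategory generated by the bigraded suspensions of the unit \cite{DI}. We write $\pic_\cE(\A)$ for the Picard group of cellular $\A$-modules.

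\begin{defn}
A cellular $\A$-module $Y$ is \emph{cellularly complete} if $\Hom_\A(Z,Y)\simeq0$ for every cellular $Z$ with $Z/\eta\simeq0$.
\end{defn}

These modules are closed under cofibers and bigraded suspensions. They include $\A$, and hence every invertible cellular module $M$, because $\Hom_\A(Z,M)\simeq\Hom_\A(Z\otimes_\A M^{-1},\A)$. They form the symmetric monoidal localization of cellular modules at the maps inverted by $\B\otimes_\A-$. We write $\pic_\cE(\A)_{\B\cmpl}$ for the Picard group of this localization.

\begin{lem}\label{lem:nakayama}
Let $Y$ be cellularly complete. If $D\subseteq\pi_{*,*}Y$ is a bigraded subgroup with $D\subseteq\eta D$, then $D=0$.
\end{lem}

\begin{proof}
Given $y_0\in D$ of bidegree $(p,q)$, choose homogeneous $y_k\in D$ with $y_k=\eta y_{k+1}$. Then $y_0$ factors through $\Sigma^{p,q}\A[\eta^{-1}]$, which is cellular and vanishes modulo $\eta$. Hence $y_0=0$.
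\end{proof}

The next lemma is proved as in \cite{Heard}.

\begin{lem}\label{lem:picB}
Every invertible cellular $\B$-module is equivalent to $\Sigma^{n,0}\B$ for some $n$.
\end{lem}

\begin{proof}
By Bott periodicity, cellular $\B$-modules are generated by the compact unit $\B$. By \cite[Prop.~7.1.2.7]{HA} they are equivalent, as a symmetric monoidal $\infty$-category, to modules over a commutative ring spectrum $E$ with $\pi_*E=\pi_{*,0}\B=\Z_2[\tau\beta]$. Since $E$ is connective and $\pi_0E=\Z_2$, every invertible $E$-module is a suspension of $E$ \cite[Thm.~21]{BR}.
\end{proof}

\subsection{Lifting a generator}
For an $\A$-module $Y$ put $Y_c=\bigoplus_q\pi_{2q+c,q}Y$. Multiplication by $\eta$, $\beta$ and $\tau$ changes the index $c$ by $-1$, $0$ and $2$, respectively. Tensoring $Y$ with the Wood sequence gives exact sequences
\begin{equation}\label{eq:les}
Y_{c+1}\xr{\ \eta\ }Y_c\xr{\ r\ }(Y/\eta)_c\xr{\ \partial\ }Y_c\xr{\ \eta\ }Y_{c-1}.
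\end{equation}
Because $2\eta=0$, there is an element $\theta\in\pi_{2,1}\B$ with $\partial\theta=2$. For $m\in\pi_{*,*}Y$, the element $\theta\, r(m)$ of $\pi_{*,*}(\B\otimes_\A Y)$ is $\theta\otimes m$, and so
\begin{equation}\label{eq:theta}
\partial(\theta\, r(m))=2m .
\end{equation}

\begin{prop}\label{prop:lift}
If $M$ is cellularly complete and $\B\otimes_\A M\simeq\B$ as a $\B$-module, then $M\simeq\Sigma^{2k,k}\A$ for some $k$.
\end{prop}

\begin{proof}
Identify $\pi_{*,*}(M/\eta)$ with $\Z_2[\tau,\beta^{\pm1}]$. All elements below are homogeneous.

\emph{Step 1: some element in the image of $r$ is not divisible by $2$.} Suppose otherwise. Given $m\in\pi_{*,*}M$, write $r(m)=2y$. By \eqref{eq:theta}, the element $m-\partial(\theta y)$ is killed by $2$. The target of $r$ is torsion-free, so this element lies in $\ker r=\eta\pi_{*,*}M$. Since $\eta\partial=0$, we get $\eta m\in\eta^2\pi_{*,*}M$. Lemma~\ref{lem:nakayama} now gives $\eta\pi_{*,*}M=0$.

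Hence $r$ is injective and $\pi_{*,*}M$ is torsion-free. Whenever $r(m)=2y$ we have $2\partial y=0$, so $\partial y=0$ and $y$ again lies in the image of $r$. That image is thus a $2$-divisible subgroup of $\Z_2[\tau,\beta^{\pm1}]$, and must be zero. Then $\pi_{*,*}M=0$, which contradicts $\pi_{*,*}(M/\eta)\ne0$.

\emph{Step 2: $\tau$ is injective on $M_c$ for $c\ge0$.} The module $Y=M/\tau$ is cellularly complete, and $\pi_{*,*}(Y/\eta)\cong\Z_2[\beta^{\pm1}]$ is concentrated in index $c=0$. By \eqref{eq:les}, the subgroup $D=\bigoplus_{c>0}Y_c$ satisfies $D\subseteq\eta D$, so it vanishes by Lemma~\ref{lem:nakayama}. The claim follows from the exact sequence
\[
Y_{c+3}\longrightarrow M_c\xr{\ \tau\ }M_{c+2}.
\]

\emph{Step 3: a generator lifts.} By Step 1, the image of $r$ contains an element $\tau^jx$, where $j\geq 0$ and $x\in\Z_2^\times\cdot\beta^k$ for some $k$. Then $\tau^j\partial x=0$. Since $\partial x\in M_0$, Step 2 gives $\partial x=0$. So $x=r(m)$ for some $m\colon\Sigma^{2k,k}\A\to M$. As $x$ is a unit, the cofiber of $m$ vanishes modulo $\eta$. It is also cellularly complete, so its identity map is null and $m$ is an equivalence.
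\end{proof}

\begin{thm}\label{thm:pic}
The assignment $(p,q)\mapsto\Sigma^{p,q}\A$ induces isomorphisms
\[
\Z\oplus\Z/4\cong\Z^2/\langle(8,4)\rangle\cong\pic_\cE(\A)\cong\pic_\cE(\A)_{\B\cmpl}.
\]
\end{thm}

\begin{proof}
Let $M$ represent an element of either Picard group. Then $M$ is cellularly complete, and $\B\otimes_\A M$ is an invertible cellular $\B$-module. By Lemma~\ref{lem:picB} and Proposition~\ref{prop:lift}, $M$ is a bigraded suspension of $\A$. So $\Z^2$ surjects onto both groups.

In both cases the kernel consists of the bidegrees of the homogeneous units of $\pi_{*,*}\A$. By \eqref{eq:coeff}, the element $b$ is a unit, and the quotient of $\pi_{*,*}\A$ by $(2,\tau,h_1,a)$ is $\mathbb{F}_2[b^{\pm1}]$. The kernel is therefore generated by $(8,4)$. The basis $(1,0),(2,1)$ of $\Z^2$ identifies the quotient with $\Z\oplus\Z/4$.
\end{proof}

\end{document}
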